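\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{N}_0}
\newcommand{\n}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\s}{\boldsymbol{S}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Pt}{\partial_t}
\newcommand{\Px}{\partial_x}
\newcommand{\wW}{\widetilde{W}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\nr}[1]{\left\| #1 \right\|}
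\newcommand{\bra}[1]{\left\langle #1 \right\rangle}

\begin{document}
\title[Reconstruction formulas for NLD]{A short proof of Sasaki's
reconstruction formulas for the one-dimensional nonlinear Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sasaki has shown that, under certain structural hypotheses, the Taylor
coefficients of the nonlinearity in a one-dimensional Dirac equation can be
recovered from the scattering operator by explicit formulas with error bounds.
We give a short proof of both of his main theorems, after correcting three slips
in the printed formulas. The massless limit, originally analysed through Bessel
kernels, is obtained from a single null form identity and two standard
Strichartz estimates. The expansion of the scattering operator is obtained by
substituting a truncated power series into the integral equation.
\end{abstract}

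\maketitle

\section{Introduction}
This paper concerns the recovery of $\n=(\n_1,\n_2)\in C^\infty(\C^2;\C^2)$ from
the scattering operator of the system
\begin{align}\label{NLD}
\begin{cases}
i(u_t+u_x)+v=\n_1(u,v),\\
i(v_t-v_x)+u=\n_2(u,v),
\end{cases}
\qquad (t,x)\in\R\times\R .
\end{align}
For $\z=(z_1,z_2)\in\C^2$ and $\alpha\in\Z^4$, where $\Z=\{0,1,2,\dots\}$, write
$|\z|=\max\{|z_1|,|z_2|\}$ and
\begin{align*}
\z^\alpha=z_1^{\alpha_1}\bar z_1^{\alpha_2}z_2^{\alpha_3}\bar z_2^{\alpha_4},
\qquad
\partial_\z^\alpha=\partial_{z_1}^{\alpha_1}\partial_{\bar z_1}^{\alpha_2}
\partial_{z_2}^{\alpha_3}\partial_{\bar z_2}^{\alpha_4},
\qquad
\wt\alpha=(\alpha_3,\alpha_4,\alpha_1,\alpha_2).
\end{align*}
The unknowns are the Wirtinger derivatives
$c^\alpha=(c^\alpha_1,c^\alpha_2)=(\partial_\z^\alpha\n)(0)$. Our standing
assumption is
\begin{enumerate}
\item[(H1)] $c^\alpha=0$ for $|\alpha|<5$.
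\end{enumerate}
By Taylor's theorem this is equivalent to (H1) of \cite{S}. We keep the labels of
that paper; its hypothesis (H2) plays no role here.

\subsection{Direct scattering}
Give $H^1=H^1(\R)$ the norm $\nr{\psi}=\max\{\nr{\psi}_2,\nr{\psi'}_2\}$, and
$X=H^1(\R;\C^2)$ the norm $\max\{\nr{f_1},\nr{f_2}\}$. Let $L^p\mathcal X$ stand
for $L^p(\R_t;\mathcal X)$, and let $Z=C_b(\R;X)\cap L^4L^\infty$. With
\begin{align*}
\mh=\begin{pmatrix}-i\Px&-1\\-1&i\Px\end{pmatrix},\quad
(U\f)(t)=e^{-it\mh}\f,\quad
(\Gamma G)(t)=-i\int_{-\infty}^te^{-i(t-s)\mh}G(s)\,ds,
\end{align*}
the solution of \eqref{NLD} with incoming state $\f$ satisfies
\begin{align}\label{IE}
\uu=U\f+\Gamma\n(\uu).
\end{align}

\begin{prop}\label{prop:S}
Under {\rm(H1)} there are $\eta_0\in(0,1]$ and $C>0$ such that, whenever
$\nr{\f}_X\le\eta_0$, equation \eqref{IE} has exactly one solution with
$\nr{\uu}_Z\le C\nr{\f}_X$. This solution obeys
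$\nr{\n(\uu)}_{L^1X}\lesssim\nr{\f}_X^5$, and $e^{it\mh}\uu(t)$ converges in $X$
to $\f$ as $t\to-\infty$ and to
\begin{align}\label{S}
\s(\f):=\f-i\int_\R e^{it\mh}\n(\uu(t))\,dt
\end{align}
as $t\to+\infty$.
\end{prop}

This is standard (cf.\ \cite{P,S}), and the proof is recalled in
Section~\ref{sec:pre}. Any $\eta_0$ for which the conclusion holds may be used
below.

\subsection{Inverse scattering}
The recovery of a nonlinearity from small scattering data goes back to Morawetz
and Strauss \cite{MS}. See \cite{CG} for power series expansions of scattering
operators, \cite{KMV} for general Schr\"odinger nonlinearities, and \cite{Y} for
a Dirac equation in three dimensions on a bounded time interval. Sasaki
reconstructed all Taylor coefficients of the nonlinearity for scalar
Schr\"odinger and Klein--Gordon equations \cite{S24,S25}, and then treated
\eqref{NLD} in \cite{S}. For a system, the coefficients of a given order are
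coupled through space-time integrals of free solutions. His idea for separating
them is to concentrate the data, which after rescaling sends the mass to zero.

As far as we know, \cite{S} contains the only proof of the resulting formulas.
Our purpose is to simplify it. The formulas, the massless limit and the division
into cases are Sasaki's, but no result of \cite{S} is used in our proofs.

\subsection{Main results}
Fix a real, even $\vp\in C^\infty(\R)$ that is positive on $(-1,1)$, vanishes
elsewhere, and satisfies $\nr{\vp}\le\eta_0$. Let $|\alpha|=N\ge5$, $0<m<1/2$ and
$0<\lambda<1/(N+1)$. Implicit constants may depend on $\n$, $N$ and $\vp$, but
never on $m$ or $\lambda$. We write $\z\psi=(z_1\psi,z_2\psi)$, $\e_1=(1,0)$,
$\e_2=(0,1)$ and $D_m\vp(x)=\vp(x/m)$. The inner product
$\bra{\cdot,\cdot}$ of $L^2(\R;\C^2)$ is linear in its first argument.

\smallskip
\emph{Free waves.} Put $\omega_m=\sqrt{m^2-\Px^2}$ and
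\begin{align}\label{RLM}
w=\omega_m^{-1}\sin(t\omega_m)\vp,\qquad R=w_t-w_x,\qquad L=w_t+w_x,\qquad M=mw.
\end{align}
These functions are real. With $\iint$ denoting the integral over $\R\times\R$,
and $a=\alpha_1+\alpha_2$, $b=\alpha_3+\alpha_4$, set
\begin{align*}
d_R=\iint R^{N+1},\qquad d_M=\iint R^{N-1}M^2,\qquad
d_\alpha=\iint\vp(x-t)^{a+1}\vp(x+t)^b .
\end{align*}
We use $d_\alpha$ only for $b\ge1$, when it is a positive number independent
of~$m$.

\smallskip
\emph{Lower order terms.} Given $\A:\Z^4\to\C^2$, consider the formal series
$P^\A(\z)=\sum_{|\gamma|\ge5}\A(\gamma)\z^\gamma/\gamma!$. For $\psi\in H^1$,
define $V^\A_\alpha[\psi]$ and $\wW^\A_\alpha[\psi]$ by the following identities
between formal series in $z_1,\bar z_1,z_2,\bar z_2$:
\begin{align}\label{formal}
\sum_{|\alpha|\ge5}V_\alpha^\A[\psi]\frac{\z^\alpha}{\alpha!}=P^\A(U\z\psi),
\qquad
F:=\sum_{|\alpha|\ge5}\wW_\alpha^\A[\psi]\frac{\z^\alpha}{\alpha!}
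=P^\A(U\z\psi+\Gamma F).
\end{align}
Put $W^\A_\alpha=\wW_\alpha^\A-V_\alpha^\A$. Lemma~\ref{lem:W} shows that
\eqref{formal} is a finite recursion, and that $W^\A_\alpha$ involves only the
values $\A(\delta)$ with $5\le|\delta|\le N-4$. The superscript is omitted when
$\A(\delta)=c^\delta$ for all $\delta$.

\smallskip
\emph{Measurements.} Let $\tau_{\mathbf y}h(\z)=h(\z+\mathbf y)$. Define
$\Delta_\lambda^\alpha$ by making in $\partial_\z^\alpha$ the replacements
\begin{align*}
\partial_{z_j}\mapsto
\tfrac12\{(\tau_{\lambda\e_j}-1)-i(\tau_{i\lambda\e_j}-1)\},\qquad
\partial_{\bar z_j}\mapsto
\tfrac12\{(\tau_{\lambda\e_j}-1)+i(\tau_{i\lambda\e_j}-1)\}.
\end{align*}
With $\psi=m^{1/2}D_m\vp$ and $\g=\e_jD_m\vp$, let
\begin{align*}
I_{\alpha,j}=m^{-2-N/2}\Big\{
i\lambda^{-N}\big[\Delta_\lambda^\alpha\bra{\s(\z\psi),\g}\big]_{\z=(\lambda,\lambda)}
-\int_\R\bra{W_\alpha^\A[\psi],U\g}dt\Big\}.
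\end{align*}
Only points with $|\z|\le(N+1)\lambda<1$ occur here, and $\nr{\psi}\le\eta_0$, so
this is well defined.

\smallskip
\emph{The formulas.} For odd $N=2n+1$, put $\alpha'=(n,n,1,0)$,
$\alpha''=(n+1,n-1,0,1)$ and $\hat\alpha=(\alpha_1+\alpha_3,\alpha_2+\alpha_4)$.
The table defines $K^\A_{\alpha,1}(m,\lambda)$. In classes 2--6, $N$ is required
to be odd.
\begin{align*}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l}
\text{class}&\text{condition}&K^\A_{\alpha,1}(m,\lambda)\\ \hline
1&a\ge2,\ b\ge3& I_{\alpha,1}/d_\alpha\\
2&b=0& I_{\alpha,1}/d_R\\
3&b=2& \{I_{\alpha,1}-i^{\alpha_3-\alpha_4}d_MI_{(\hat\alpha,0,0),1}/d_R\}/d_\alpha\\
4&a=1& \{I_{\alpha,1}-(\alpha_1-\alpha_2)d_MI_{(0,0,\hat\alpha),2}/d_R\}/d_\alpha\\
5&\alpha\in\{\alpha',\alpha''\}& \{I_{\alpha',1}+I_{\alpha'',1}\}/\{(2N+2)d_M\}\\
6&\alpha=(0,0,n+1,n)&
\{(N+2)I_{\wt{\alpha'},2}-NI_{\wt{\alpha''},2}\}/\{(2N+2)d_M\}
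\end{array}
\end{align*}
The formula for $K^\A_{\alpha,2}$ is that for $K^\A_{\wt\alpha,1}$ with each
$I_{\beta,j}$ replaced by $I_{\wt\beta,3-j}$. We call $(\alpha,1)$ and
$(\wt\alpha,2)$ \emph{admissible} if $\alpha$ belongs to one of the six classes.
These are the conditions (A$_j$-1)--(A$_j$-6) of \cite{S}. For all other pairs,
$K^\A_{\alpha,j}=0$. The remaining hypotheses are:
\begin{enumerate}
\item[(H3)] $c_1^{\alpha'}=c_1^{\alpha''}$ and
$c_2^{\wt{\alpha'}}=c_2^{\wt{\alpha''}}$ for every $n\ge2$.
\item[(H4)] $c_j^\alpha=0$ if $|\alpha|$ is odd and $(\alpha,j)$ is not admissible.
\item[(H5)] $c^\alpha=0$ if $|\alpha|$ is even.
\end{enumerate}

\begin{theorem}\label{thm:1}
Assume {\rm(H1)} and {\rm(H3)}, and let $(\alpha,j)$ be admissible with
$|\alpha|=N$. Suppose that $0\le\kappa\le\kappa_0$ and
\begin{align}\label{kappa}
|\A(\delta)-c^\delta|\le\kappa\qquad(5\le|\delta|\le N-4).
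\end{align}
Then, for $0<m<1/2$ and $0<\lambda<1/(N+1)$,
\begin{align*}
|K^\A_{\alpha,j}(m,\lambda)-c_j^\alpha|\lesssim_{\kappa_0}
m^{-(N+3)/2}(\lambda+\kappa)+m^{1/2}.
\end{align*}
\end{theorem}

When the coefficients of order at most $N-4$ are known, one takes $\kappa=0$.
This gives \cite[Theorem 1.3]{S}, whose bound $m^{-(N+5)/2}\lambda+m^{1/2}$ is
slightly weaker.

The second result, \cite[Theorem 1.6]{S}, needs no such knowledge. Put $q(N)=1$
for $1\le N\le4$, and for $N\ge5$ put
\begin{align*}
q(N)=q(N-4)/(N+6),\qquad p(N)=(N+6)q(N)=q(N-4).
\end{align*}
By induction, $q$ and $p$ are nonincreasing. For $0<\lambda^{p(N)}<1/(N+1)$,
define recursively, for $5\le|\alpha|\le N$,
\begin{align*}
\mZ[\lambda](\alpha)=
\Big(K_{\alpha,j}^{\mZ[\lambda]}\big(\lambda^{2q(|\alpha|)}/2,\
\lambda^{p(|\alpha|)}\big)\Big)_{j=1,2}.
\end{align*}
The right side involves only $\s$ and the values $\mZ[\lambda](\delta)$ with
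$5\le|\delta|\le|\alpha|-4$.

\begin{theorem}\label{thm:2}
Assume {\rm(H1)} and {\rm(H3)--(H5)}. If $|\alpha|=N\ge5$ and $0<r<1/(N+1)$, then
\begin{align*}
|\mZ[r^{1/p(N)}](\alpha)-c^\alpha|\lesssim r^{1/(N+6)}.
\end{align*}
In particular, $c^\alpha=\lim_{r\to+0}\mZ[r^{1/p(N)}](\alpha)$.
\end{theorem}

\begin{rem}\label{rem:slips}
The quantities above are those of \cite{S}, with three corrections.
\begin{enumerate}[(1)]
\item In class 4, the second term is printed with the opposite sign, although the
coefficient computed in Case 4 of the proof there agrees with ours. The sign
matters. For $\n=(0,v^5)$ and $\alpha=(1,0,4,0)$, Section~\ref{sec:thm1} shows
that the printed expression equals $240\,d_M/d_\alpha\gtrsim1$ up to the error
term, whereas $c_1^\alpha=0$.
\item In \cite{S}, $W^\A_\alpha$ is defined by the recursion that results from
expanding $P^\A$ about $U\z\psi$ in \eqref{formal}. The coefficient of
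$\z^\delta/\delta!$ in $\overline{\Gamma F}$ is the conjugate of
$\Gamma\wW^\A_{(\delta_2,\delta_1,\delta_4,\delta_3)}$, and this exchange of
indices is missing from the printed recursion. Only $N\ge9$ is affected.
\item The printed $p(N)$ is $(N+6)^{k+1}q(N)$ with $k=\lfloor(N-5)/4\rfloor$. It
equals ours for $N<9$. For all $N$, the proof in \cite[Section 6]{S} uses
$p(N)=(N+6)q(N)$.
\end{enumerate}
\end{rem}

\subsection{Strategy}
The first step is to replace $I_{\alpha,j}$ by its linearization in $\n$. We
insert a truncation of the formal series $F$ into \eqref{IE} and apply one
Lipschitz estimate. This avoids the approximating sequence of \cite{S} and the
inductive bounds on its derivatives.

The second and main step is to estimate the integrals $\iint R^kL^\ell M^\nu$ as
$m\to0$. In \cite{S} this rests on pointwise upper and lower bounds for Bessel
kernels in several regions of space-time. We use instead that $Q=RL+M^2$
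satisfies $|Q|\lesssim(1+|t|)^{-1}$ uniformly in $m$, because $\Px Q$ is a null
form. Since $M$ is small in a Strichartz norm, this controls the interaction of
$R$ and $L$. The lower bound needed for $d_M$ follows from a transport equation
and the Cauchy--Schwarz inequality. Gaining decay in a null form from the Lorentz
boost is Klainerman's method \cite{K85,K86}. For vector field estimates that are
uniform in the mass, see Dong \cite{D}.

Section~\ref{sec:pre} collects basic estimates. The two steps occupy
Sections~\ref{sec:V} and~\ref{sec:KG}, and the theorems are deduced in
Sections~\ref{sec:thm1} and~\ref{sec:thm2}.

\section{Preliminaries}\label{sec:pre}
Let $\omega=\sqrt{1-\Px^2}$. The only results we quote are the Strichartz
estimates
\begin{align}\label{St}
\nr{e^{\pm it\omega}h}_{L^4L^\infty}\lesssim\nr{h}_{H^1},\qquad
\nr{e^{\pm it\omega}h}_{L^6(\R\times\R)}\lesssim\nr{h}_{H^{1/2}}.
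\end{align}
For the first, see \cite{PS} or \cite[Section 4]{P}, where it appears in the
equivalent form for $e^{-it\mh}$. The second is due to Strichartz \cite{St}; see
also \cite[Section 1.1]{COS}.

Since $\mh^2=\omega^2$, we have
$e^{-it\mh}=\cos(t\omega)-i\mh\omega^{-1}\sin(t\omega)$. Hence $U:X\to Z$ is
bounded, and by Minkowski's inequality so is $\Gamma:L^1X\to Z$. Rescaling the
same formula gives
\begin{align}\label{scale}
(U\z D_m\vp)(mt,mx)=(z_1R+iz_2M,\ z_2L+iz_1M)(t,x).
\end{align}

\begin{lem}\label{lem:prod}
Let $k\ge5$.
\begin{enumerate}[{\rm(1)}]
\item If each $h_\ell$ is a component of $\uu_\ell\in Z$ or its conjugate, then
$\nr{h_1\cdots h_k}_{L^1H^1}\lesssim_k\prod_\ell\nr{\uu_\ell}_Z$.
\item If $G\in C^\infty(\C^2;\C^2)$ is $O(|\z|^k)$ at the origin, then on bounded
subsets of $Z$,
\begin{align*}
\nr{G(\uu)-G(\vv)}_{L^1X}\lesssim_G(\nr{\uu}_Z+\nr{\vv}_Z)^{k-1}\nr{\uu-\vv}_Z .
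\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
For (1), place the differentiated factor (any factor, if there is no derivative)
in $L^\infty L^2$, four others in $L^4L^\infty$, and the rest in
$L^\infty L^\infty$. For (2), let $\sigma=|\uu|+|\vv|$ and apply the same H\"older
inequality to the pointwise bounds
$|G(\uu)-G(\vv)|\lesssim\sigma^{k-1}|\uu-\vv|$ and
\[
|\Px(G(\uu)-G(\vv))|\lesssim
\sigma^{k-1}|\uu_x-\vv_x|+\sigma^{k-2}|\uu-\vv|\,|\vv_x|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:S}]
Apply Lemma~\ref{lem:prod}(2) with $G=\n$ and $k=5$. If $C$ is twice the norm of
$U$ and $\eta_0$ is small, the right side of \eqref{IE} is a contraction on the
ball $\nr{\uu}_Z\le C\nr{\f}_X$, and $\nr{\n(\uu)}_{L^1X}\lesssim\nr{\f}_X^5$
there. The limits exist because $\n(\uu)\in L^1X$.
\end{proof}

\section{A formula for $V_\alpha[\psi]$}\label{sec:V}
In this section $|\alpha|=N$, $\nr{\psi}\le\eta_0$, and $\A$ satisfies
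\eqref{kappa}. Constants may depend on $\kappa_0$, but not on $\psi$.

\begin{lem}\label{lem:W}
The identities \eqref{formal} determine $\wW^\A_\alpha[\psi]\in L^1X$, and
$W^\A_\alpha[\psi]$ involves only the $\A(\delta)$ with $5\le|\delta|\le N-4$.
Moreover,
\begin{align*}
\|\wW_\alpha[\psi]\|_{L^1X}\lesssim1,\qquad
\nr{W^\A_\alpha[\psi]-W_\alpha[\psi]}_{L^1X}\lesssim\kappa .
\end{align*}
\end{lem}

\begin{proof}
Comparing coefficients expresses $\wW_\alpha^\A$ as a fixed finite linear
combination of products $\A(\gamma)h_1\cdots h_{|\gamma|}$ with $|\gamma|\ge5$.
Up to conjugation, each $h_\ell$ is a component of some $U\e_j\psi$, of degree
$1$ in $\z$, or of some $\Gamma\wW^\A_\delta$, of degree $|\delta|\ge5$. The
degrees add up to $N$. The terms of $W^\A_\alpha$ are those with a factor of the
second kind, and in them $|\gamma|,|\delta|\le N-4$. This proves the claims on
recursion and dependence.

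By induction and Lemma~\ref{lem:prod}(1), $\wW^\A_\alpha$ and $W^\A_\alpha$ are
polynomials in the relevant values of $\A$ and their conjugates. Their degrees,
and the $L^1X$ norms of their coefficients, are bounded in terms of $N$. Both
estimates follow.
\end{proof}

\begin{prop}\label{prop:V}
For $\g\in L^2(\R;\C^2)$ and $0<\lambda<1/(N+1)$,
\begin{multline*}
i\lambda^{-N}\big[\Delta_\lambda^\alpha\bra{\s(\z\psi),\g}\big]_{\z=(\lambda,\lambda)}
-\int_\R\bra{W^\A_\alpha[\psi],U\g}dt\\
=\int_\R\bra{V_\alpha[\psi],U\g}dt+O\big((\lambda+\kappa)\nr{\g}_2\big).
\end{multline*}
\end{prop}

\begin{proof}
Let $|\z|\le1$, and let $\uu$ solve \eqref{IE} with $\f=\z\psi$. Let $P$ be the
Taylor polynomial of $\n$ of degree $N$, and put
\begin{align*}
F_N=\sum_{5\le|\delta|\le N}\wW_\delta[\psi]\frac{\z^\delta}{\delta!},\qquad
\vv=U\z\psi+\Gamma F_N,\qquad E=\nr{\n(\uu)-F_N}_{L^1X}.
\end{align*}
Then $\nr{\uu}_Z+\nr{\vv}_Z\lesssim|\z|$ and $\nr{\uu-\vv}_Z\lesssim E\lesssim1$.
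By Lemma~\ref{lem:prod}(1), $P(\vv)$ is a polynomial in $\z,\bar\z$ whose
coefficients are bounded in $L^1X$. By \eqref{formal}, its part of degree at most
$N$ is $F_N$. Using Lemma~\ref{lem:prod}(2) for $\n$ and for $\n-P$, we get
\begin{align*}
E&\le\nr{\n(\uu)-\n(\vv)}_{L^1X}+\nr{(\n-P)(\vv)}_{L^1X}+\nr{P(\vv)-F_N}_{L^1X}\\
&\lesssim|\z|^4E+|\z|^{N+1}.
\end{align*}
Iterating this inequality $N$ times gives $E\lesssim|\z|^{N+1}$. So by \eqref{S},
\begin{align}\label{exp}
i\bra{\s(\z\psi),\g}=i\bra{\z\psi,\g}+\int_\R\bra{F_N,U\g}dt
+O(|\z|^{N+1}\nr{\g}_2).
\end{align}

On polynomials, Taylor's formula shows that $\lambda^{-N}\Delta_\lambda^\alpha$
equals $\partial_\z^\alpha$ plus derivatives of order greater than $N$. It
therefore maps the polynomial part of \eqref{exp} to the constant
$\int\langle\wW_\alpha[\psi],U\g\rangle dt$. It samples the remainder only where
$|\z|\le(N+1)\lambda$, so the remainder contributes $O(\lambda\nr{\g}_2)$.
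Finally, $\wW_\alpha=V_\alpha+W_\alpha$, and Lemma~\ref{lem:W} allows us to
replace $W_\alpha$ by $W_\alpha^\A$.
\end{proof}

\section{Solutions to the free Klein--Gordon equation}\label{sec:KG}
The function $w$ of \eqref{RLM} is Schwartz in $x$ and solves
$w_{tt}-w_{xx}+m^2w=0$, with $w(0)=0$ and $w_t(0)=\vp$. Consequently
\begin{align}\label{transport}
(\Pt+\Px)R=(\Pt-\Px)L=-mM,\qquad(\Pt+\Px)M=mL,
\end{align}
and $R(0)=L(0)=\vp$. Put
\begin{align*}
\rho=R^2+L^2+M^2,\qquad Q=RL+M^2=w_t^2-w_x^2+m^2w^2 .
\end{align*}
The Fourier multipliers that take $\vp$ to $R$, $L$, $M$ are bounded by $2$. Hence
these three functions are bounded in $H^1$ uniformly in $t$ and $m$, and
\begin{align}\label{energy}
\nr{\rho(t)}_1+\nr{\rho(t)}_\infty\lesssim1,\qquad
\nr{M(t)}_2^2\lesssim\int_\R\frac{m^2\,d\xi}{m^2+\xi^2}\lesssim m .
\end{align}

\begin{lem}\label{lem:key}
For $T\ge0$,
\begin{align*}
\iint\rho^3\lesssim m^{-2},\qquad \iint M^4\rho\lesssim m,\qquad
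\iint_{|t|\ge T}Q^2\rho\lesssim\frac1{1+T}.
\end{align*}
\end{lem}

\begin{proof}
The first bound follows from \eqref{scale} and \eqref{St}, because
$\nr{D_m\vp}_{H^{1/2}}\lesssim1$. Next,
$M(t,x)=(\omega^{-1}\sin(mt\omega)D_m\vp)(mx)$, so \eqref{St} gives
\begin{align*}
\nr{M}_{L^4L^\infty}^4\lesssim m^{-1}\nr{D_m\vp}_2^4\lesssim m .
\end{align*}
Together with \eqref{energy}, this is the second bound.

For the third, let $B=tw_x+xw_t$. The boost $t\Px+x\Pt$ commutes with the
Klein--Gordon operator, and $B(0)=x\vp$, $B_t(0)=0$. Thus
$B=\cos(t\omega_m)(x\vp)$. The equation for $w$ gives
$Q_x=2(w_tw_{tx}-w_xw_{tt})$. Substituting $tw_x=B-xw_t$ and
$tw_{tx}=B_t-w_x-xw_{tt}$, we find
\begin{align*}
tQ_x=2\{w_t(B_t-w_x)-w_{tt}B\}.
\end{align*}
By Plancherel's theorem, $w_t$, $w_x$, $w_{tt}$, $B$ and $B_t$ are bounded in
$L^2$ uniformly in $t$ and $m$. Therefore
$\nr{Q(t)}_\infty\le\nr{Q_x(t)}_1\lesssim|t|^{-1}$. Also
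$|Q|\le\rho\lesssim1$, and the third bound follows from \eqref{energy}.
\end{proof}

For $k+\ell+\nu=N+1\ge6$, write
\begin{align*}
[k,\ell,\nu]=\iint R^kL^\ell M^\nu .
\end{align*}
These integrals converge absolutely by \eqref{energy} and Lemma~\ref{lem:key}.
Since $\vp$ is even, $w$ is even in $x$ and odd in $t$. The reflection
$x\mapsto-x$ thus exchanges $R$ and $L$ and fixes $M$, so that
$[k,\ell,\nu]=[\ell,k,\nu]$. The reflection $(t,x)\mapsto(-t,-x)$ fixes $R$ and
$L$ and changes the sign of $M$, so that $[k,\ell,\nu]=0$ for odd $\nu$.

\begin{prop}\label{prop:small}
\begin{enumerate}[{\rm(1)}]
\item If $\nu\ge1$, then $[k,\ell,\nu]=O(m^{1/2})$ unless $\nu=2$ and $k\ell=0$.
\item If $k,\ell\ge2$, then
$[k,\ell,0]=\iint\vp(x-t)^k\vp(x+t)^\ell+O(m^{1/2})$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $\nu$ is even. For $\nu\ge4$ the integrand is
$O(M^4\rho)$. For $\nu=2$ and $k,\ell\ge1$ it is bounded by a multiple of
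$|RL|M^2\rho\le|Q|M^2\rho+M^4\rho$. Apply Lemma~\ref{lem:key} and the
Cauchy--Schwarz inequality.

(2) Let $T=m^{-1/2}>1$. Since
$|R^kL^\ell|\lesssim(RL)^2\rho\lesssim(Q^2+M^4)\rho$, the region $|t|\ge T$
contributes $O(m^{1/2})$. The product $\vp(x-t)\vp(x+t)$ vanishes there. By
\eqref{transport} and \eqref{energy},
\begin{align*}
\nr{R(t)-\vp(\cdot-t)}_2+\nr{L(t)-\vp(\cdot+t)}_2\lesssim m^{3/2}|t| .
\end{align*}
All four functions are bounded in $L^2\cap L^\infty$. So on $|t|\le T$ the two
integrals differ by $O(m^{3/2}T^2)=O(m^{1/2})$.
\end{proof}

Up to symmetry, the integrals left over are $d_R$, $d_M$ and $[N,1,0]$. The first
assertion below, like the two reflections, is also used in \cite{S}.

\begin{prop}\label{prop:d}
If $N$ is odd, then
\begin{align*}
[N,1,0]=Nd_M,\qquad d_M\gtrsim1,\qquad d_M^2\lesssim m\,d_R .
\end{align*}
\end{prop}

\begin{proof}
By \eqref{transport},
\begin{align*}
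\frac d{dt}\int R^NM\,dx&=m\int(R^NL-NR^{N-1}M^2)\,dx,\\
\frac d{dt}\int R^{N+1}dx&=-(N+1)m\int R^NM\,dx .
\end{align*}
Both differentiated functions, and their derivatives, are integrable in $t$.
These functions therefore tend to $0$ as $t\to\pm\infty$. Integrating the first
identity over $\R$ gives $[N,1,0]=Nd_M$. Integrating the second over $t>0$ gives
\begin{align*}
0<\int\vp^{N+1}dx=(N+1)m\iint_{t>0}R^NM\le(N+1)m\,(d_Rd_M)^{1/2}.
\end{align*}
As $d_R\lesssim m^{-2}$ by Lemma~\ref{lem:key}, we obtain $d_M\gtrsim1$. Finally,
$R$ is bounded and $2N-4\ge N+1$, so
\[
d_M^2\le\iint M^4R^2\ \iint R^{2N-4}\lesssim m\,d_R.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}
Put $\ve=m^{-(N+3)/2}(\lambda+\kappa)+m^{1/2}$, and write $y\equiv y'$ for
$y-y'=O(\ve)$. Apply Proposition~\ref{prop:V} with $\psi=m^{1/2}D_m\vp$ and
$\g=\e_jD_m\vp$. Since $\nr{\g}_2\lesssim m^{1/2}$, it gives
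\begin{align*}
I_{\alpha,j}\equiv m^{-2-N/2}\int_\R\bra{V_\alpha[\psi],U\g}dt .
\end{align*}
We compute the right side from \eqref{formal}, \eqref{scale} and the chain rule.
The powers of $m$ cancel. With $a'=\gamma_1+\gamma_2$ and
$b'=\gamma_3+\gamma_4$, the result for $j=1$ is
\begin{multline}\label{sum}
I_{\alpha,1}\equiv\sum_{\gamma\le\alpha}\binom\alpha\gamma
i^{\gamma_1-\gamma_2+\gamma_3-\gamma_4}
\Big\{[a+1-a',b-b',|\gamma|]\,c_1^{\alpha-\gamma+\wt\gamma}\\
-i\,[a-a',b-b',|\gamma|+1]\,c_2^{\alpha-\gamma+\wt\gamma}\Big\}.
\end{multline}
Because $[k,\ell,\nu]=[\ell,k,\nu]$, the formula for $j=2$ follows from the
substitution $(\beta,j)\mapsto(\wt\beta,3-j)$ in every $I_{\beta,j}$ and
$c_j^\beta$. So each relation below also holds after this substitution; we call
the result its \emph{mirror image}.

By Proposition~\ref{prop:small}(1), every term of \eqref{sum} is $O(m^{1/2})$
except for
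\begin{itemize}
\item the $c_1$ term with $\gamma=0$, which is $[a+1,b,0]\,c_1^\alpha$;
\item the $c_1$ terms with $|\gamma|=2$ and $b'=b$;
\item the $c_2$ terms with $|\gamma|=1$ and either $a'=a$ or $b'=b$.
\end{itemize}
In the last two groups the integral equals $d_M$. In classes 1, 3 and 4 we have
$[a+1,b,0]\equiv d_\alpha$ by Proposition~\ref{prop:small}(2).

\subsection*{Class 1} Only $\gamma=0$ remains, and
$I_{\alpha,1}\equiv d_\alpha c_1^\alpha$.

\subsection*{Class 2} Here $I_{\alpha,1}=d_Rc_1^\alpha+O(d_M+\ve)$. By
Proposition~\ref{prop:d},
\begin{align}\label{class2}
d_M\left|\frac{I_{\alpha,1}}{d_R}-c_1^\alpha\right|
\lesssim\frac{d_M^2}{d_R}\Big(1+\frac\ve{d_M}\Big)\lesssim m(1+\ve)\lesssim\ve .
\end{align}
Since $d_M\gtrsim1$, this implies the assertion.

\subsection*{Classes 3 and 4} Besides $\gamma=0$, only
$\gamma=(0,0,\alpha_3,\alpha_4)$ remains in class 3, and only
$\gamma=(\alpha_1,\alpha_2,0,0)$ in class 4. In the latter,
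$-i\cdot i^{\alpha_1-\alpha_2}=\alpha_1-\alpha_2$. Thus, respectively,
\begin{align*}
I_{\alpha,1}&\equiv d_\alpha c_1^\alpha
+i^{\alpha_3-\alpha_4}d_M\,c_1^{(\hat\alpha,0,0)},\\
I_{\alpha,1}&\equiv d_\alpha c_1^\alpha
+(\alpha_1-\alpha_2)d_M\,c_2^{(0,0,\hat\alpha)}.
\end{align*}
The assertion follows from \eqref{class2} and its mirror image.

\subsection*{Classes 5 and 6} For $\alpha'$ and $\alpha''$ we have $b=1$, and the
term $\gamma=0$ carries the factor $[N,1,0]=Nd_M$. The other remaining terms are
the two $c_1$ terms with $a'=b'=1$ and the $c_2$ term with $a'=0$, $b'=1$. With
$\beta=(n+1,n,0,0)$, they give
\begin{align*}
I_{\alpha',1}&\equiv d_M\{Nc_1^{\alpha'}-nc_1^{\alpha'}+nc_1^{\alpha''}+c_2^\beta\},\\
I_{\alpha'',1}&\equiv
d_M\{Nc_1^{\alpha''}+(n+1)c_1^{\alpha'}-(n-1)c_1^{\alpha''}-c_2^\beta\}.
\end{align*}
By (H3), the braces equal $Nc_1^{\alpha'}+c_2^\beta$ and
$(N+2)c_1^{\alpha'}-c_2^\beta$. Since $d_M\gtrsim1$, it follows that
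\begin{align*}
\frac{I_{\alpha',1}+I_{\alpha'',1}}{(2N+2)d_M}\equiv c_1^{\alpha'}=c_1^{\alpha''},
\qquad
\frac{(N+2)I_{\alpha',1}-NI_{\alpha'',1}}{(2N+2)d_M}\equiv c_2^\beta .
\end{align*}
The first relation settles class 5, and the mirror image of the second settles
class 6. This proves the theorem for $j=1$. Mirror images give $j=2$. \qed

\begin{rem}
Hypothesis (H3) cannot be omitted from Theorem~\ref{thm:2}, whatever formula is
used. The obstruction is a nonlinear gauge transformation (cf.\ \cite{DZ}). Let
$h(u)=|u|^4u$, and define $\n$ by
\begin{align*}
\n(u+h(u),v)=(-h_uv+h_{\bar u}\bar v,\ h(u)).
\end{align*}
Then (H1) holds, and $\n(e^{i\theta}\z)=e^{i\theta}\n(\z)$ gives (H4) and (H5).
If $(u,v)=U\f$, then $(u+h(u),v)$ solves \eqref{NLD}. The function
$\nr{u(t)}_\infty$ is uniformly continuous and lies in $L^4$, so
$\nr{h(u(t))}\to0$ as $t\to\pm\infty$. Hence $\s$ is the identity near $0$, as it
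is for the zero nonlinearity, although $c_2^{(3,2,0,0)}=12$. This accounts for the
singular matrix found in \cite[Remark 5.1]{S}.
\end{rem}

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}
Let $\lambda=r^{1/p(N)}<1$. We show by induction on $k=5,\dots,N$ that
\begin{align}\label{ind}
|\mZ[\lambda](\alpha)-c^\alpha|\lesssim\lambda^{q(k)}\qquad(|\alpha|=k).
\end{align}
If $(\alpha,j)$ is not admissible, the $j$th components of both vectors vanish, by
definition and by (H4) and (H5).

Otherwise we apply Theorem~\ref{thm:1} with $\A=\mZ[\lambda]$, with
$m=\lambda^{2q(k)}/2$, and with the step $\lambda^{p(k)}\le r<1/(k+1)$. For $k<9$,
condition \eqref{kappa} is empty. For $k\ge9$, the induction hypothesis and the
monotonicity of $q$ give \eqref{kappa} with
$\kappa\lesssim\lambda^{q(k-4)}=\lambda^{p(k)}\le1$. In either case the error is
at most a multiple of
\begin{align*}
\lambda^{-(k+3)q(k)+(k+6)q(k)}+\lambda^{q(k)}\le2\lambda^{q(k)}.
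\end{align*}
This proves \eqref{ind}. For $k=N$ we have $\lambda^{q(N)}=r^{1/(N+6)}$, which is
the assertion. \qed

\smallskip
Enlarging $p(k)$ only decreases the step. Hence \eqref{ind}, for small $\lambda$,
and the limit formula also hold with the printed exponents of
Remark~\ref{rem:slips}(3).

\begin{thebibliography}{99}
\bibitem{CG} R. Carles and I. Gallagher, \emph{Analyticity of the scattering
operator for semilinear dispersive equations}, Comm. Math. Phys. \textbf{286}
(2009), 1181--1209.

\bibitem{COS} E. Carneiro, D. Oliveira e Silva and M. Sousa, \emph{Extremizers for
Fourier restriction on hyperboloids}, arXiv:1708.03826.

\bibitem{DZ} H.-D. Doebner and R. Zhdanov, \emph{Nonlinear Dirac equations and
nonlinear gauge transformations}, arXiv:quant-ph/0304167.

\bibitem{D} S. Dong, \emph{The zero mass problem for Klein--Gordon equations:
quadratic null interactions}, arXiv:2004.10467.

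\bibitem{KMV} R. Killip, J. Murphy and M. Vi\c{s}an, \emph{The scattering map
determines the nonlinearity}, Proc. Amer. Math. Soc. \textbf{151} (2023),
2543--2557.

\bibitem{K85} S. Klainerman, \emph{Global existence of small amplitude solutions to
nonlinear Klein--Gordon equations in four space-time dimensions}, Comm. Pure
Appl. Math. \textbf{38} (1985), 631--641.

\bibitem{K86} S. Klainerman, \emph{The null condition and global existence to
nonlinear wave equations}, Lectures in Appl. Math. \textbf{23}, Amer. Math. Soc.,
1986, 293--326.

\bibitem{MS} C. S. Morawetz and W. A. Strauss, \emph{On a nonlinear scattering
operator}, Comm. Pure Appl. Math. \textbf{26} (1973), 47--54.

\bibitem{P} D. Pelinovsky, \emph{Survey on global existence in the nonlinear Dirac
equations in one spatial dimension}, RIMS K\^oky\^uroku Bessatsu \textbf{B26}
(2011); arXiv:1011.5925.

\bibitem{PS} D. Pelinovsky and A. Stefanov, \emph{Asymptotic stability of small gap
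solitons in nonlinear Dirac equations}, J. Math. Phys. \textbf{53} (2012), 073705.

\bibitem{S24} H. Sasaki, \emph{On inverse scattering for the two-dimensional
nonlinear Schr\"odinger equation}, J. Differential Equations (2024).

\bibitem{S25} H. Sasaki, \emph{On inverse scattering for the two-dimensional
nonlinear Klein--Gordon equation}, arXiv:2406.06362.

\bibitem{S} H. Sasaki, \emph{On inverse scattering for the one-dimensional
nonlinear Dirac equation}, arXiv:2609.23628.

\bibitem{St} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic
surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44}
(1977), 705--714.

\bibitem{Y} Y. Yi, \emph{Bounded time inverse scattering for semilinear Dirac
equation}, arXiv:2410.07438.
\end{thebibliography}

\end{document}
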